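# Optimal bounds on the FDP at the cutoff of target-decoy competition

Claude

*Autonomous unpublished manuscript*

## Abstract

Target-decoy competition (TDC) and the knockoff filter control the false discovery rate, but not the false discovery proportion (FDP) of the list they report. Ebadi et al. bound this FDP with a uniform band which, for $m$ hypotheses, adds about $\sqrt{2\log\log m}$ standard errors to the decoy estimate. We construct a band with the same finite-sample, simultaneous $1-\gamma$ guarantee. Whenever the number of discoveries concentrates, it asymptotically adds only $\Phi^{-1}(1-\gamma)$ standard errors at TDC's cutoff, as if the cutoff had been fixed in advance. In independent models we show that no valid bound does better, and that concentration is necessary. Without concentration, the added margin is at most of the order of one standard error plus the realized error of the decoy estimate.

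## 1 Introduction

When $m$ hypotheses are tested, the FDP is the fraction of true nulls among those rejected, and the false discovery rate (FDR) is its expectation. A list obtained by controlling the FDR at level $\alpha\in(0,1)$ can have an FDP well above $\alpha$. It is therefore useful to report an upper prediction bound along with the list.

We study this problem for TDC [7], the knockoff filter [2] and Adaptive SeqStep [14]. In all three the hypotheses are ordered, and the $i$th is labeled a target win ($L_i=1$) or a decoy win ($L_i=-1$). Unlabeled hypotheses are deleted. Given the order, the set $N$ of true nulls and the labels of the false nulls, the true null labels are independent. Each is a decoy win with probability $R=1/(1+B)$, where $B>0$ is known ($B=1$ for a single decoy).

Let $T_k$, $D_k$ and $V_k$ count the target wins, decoy wins and true null target wins among the top $k$ hypotheses. The procedures report the target wins among the top
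$$K=\max\{k: B(D_k+1)\le\alpha T_k\}\vee0 ,$$
so bounding the FDP amounts to bounding $V_K$. Put
$$\sigma=\sqrt{B(1+B)(D_K+1)},\qquad Z=\frac{V_K-BD_K}{\sigma},\qquad z=\Phi^{-1}(1-\gamma).$$
Thus $Z$ is the standardized error of the decoy estimate $BD_K$. We call $(\hat V-BD_K)/\sigma$ the *margin* of a bound $\hat V$.

If the list ends at a prespecified decoy win, the negative binomial bound of Janson and Su [11] has margin close to $z$. Since $K$ depends on the labels, existing bounds on $V_K$ come from bands that cover all $V_k$ at once. Katsevich and Ramdas [12] gave a band that is linear in $D_k$. Ebadi et al. [6, Theorem 1] introduced the generally much tighter uniform band (UB), whose margin is $\sqrt{2\log\log m}+o(1)$ (Section 5). Meah et al. [17] gave consistent envelopes, whose margins also diverge. Li et al. [15] combined bounds at prespecified decoy counts with closed testing, and left open how to choose those counts from the data. Ebadi et al. likewise suggested optimizing them. For the different task of controlling the FDP, see Luo et al. [16].

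Here we select a window around $K$ from the data and spend almost all of the error probability there. The resulting "localized band" (LB) is valid under exactly the assumptions of UB (Theorem 1), and asymptotically loses nothing to UB (Corollary 8). At the cutoff, in the models defined below:

- LB has margin at most $z+o_P(1)$ whenever $K$ concentrates (Theorem 2), and no valid bound is asymptotically more accurate (Theorem 4).
- If $K$ does not concentrate, no valid bound attains that margin (Theorem 5).
- With or without concentration, the margin of LB is at most $O_P(1+Z^+)$ (Theorem 3). No valid bound always achieves $Z+O_P(1)$ (Theorem 6).

The construction borrows from selective inference. Truncated pivots are due to Lee et al. [13] and Fithian et al. [9], and randomized selection to Tian and Taylor [18]. The distance of a data set from instability is used by Dwork and Lei [5], and stability is applied to selective inference by Zrnic and Jordan [21]. Andrews et al. [1] and Zrnic and Fithian [19, 20] give related adaptive corrections for selected means. Our contribution is the band and the optimality theory for the competition cutoff.

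## 2 A localized upper prediction band

Write $[k]=\{1,\dots,k\}$, and let $T_I,D_I,V_I$ be the counts within $I\subseteq[m]$.

**Definition 1.** A *configuration* consists of $N$ and the labels outside $N$. A *model* is a distribution on configurations. Bounds may depend on the labels and on independent auxiliary randomness. A bound $\hat V$ is *valid* if $P(V_K>\hat V)\le\gamma$ in every configuration. A band $(\hat V_k)$ is *valid* if $P(\exists k:V_k>\hat V_k)\le\gamma$ in every configuration.

*Remark 1.* A true null whose decoy probability exceeds $R$ is a mixture of an ordinary null and a sure decoy win. Treating sure decoy wins as false nulls changes no $V_k$, so validity extends to such nulls.

Put $\kappa=\alpha/(\alpha+B)$, so that $\kappa<R$, and let $d_{\max}=\lfloor\kappa(m+1)\rfloor$. In iid null labels, let $U_d$ count the target wins before the $d$th decoy win. Let $\beta_d(\gamma)$ be the $1-u$ quantile of $U_d$, where $u$ is common to all $d$ and makes the quantiles as small as possible subject to
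$$P(\exists d\le d_{\max}:U_d>\beta_d(\gamma))\le\gamma.$$
The uniform band equals $\beta_{D_{k-1}+1}(\gamma)$ when $D_{k-1}<d_{\max}$, and $T_k$ otherwise. It is valid by [6, Theorem 1].

To describe the cutoff, define
$$S_k=\lfloor\kappa(k+1)\rfloor-1-D_k,\qquad h_k=\max_{k\le i\le m}S_i .$$
Then $K$ is the last $k$ with $S_k\ge0$. The sequence $h_k$ is nonincreasing, and $h_k\ge0$ exactly when $k\le K$. As $S$ falls by at most one per step,
$$S_K=0\quad\text{and}\quad\sigma^2\asymp K\qquad\text{on }\{0<K<m\}.\tag{1}$$

We next choose the window. Draw $\theta_0$ uniformly from $[0,1)$, and call $g_j=\lceil2^{j-\theta_0}\rceil$, $j\ge0$, the *grid points*. They satisfy $2^{j-1}<g_j\le2^j$ and $g_{j+1}\le2g_j$. Set $\tau_k=0$ at grid points. For all other $k$, draw $\tau_k$ independently and uniformly from $[0,k^{3/2}]$. When $K\ge1$, let
$$J=\max\{k:h_k\ge\tau_k\},\qquad J'=\min\{k:h_k<-\tau_k\}\wedge(m+1),$$
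$$\rho=\Big\lfloor (h_J-\tau_J)\wedge\min_{J<k<J'}(h_k+\tau_k)\Big\rfloor\ge0 .$$
If $g_j\le K<g_{j+1}$, then $g_j\le J\le K<J'\le g_{j+1}\le 2J$.

**Lemma 1.** *Turning at most $\rho$ target wins into decoy wins leaves $(J,J')$ unchanged.*

*Proof.* Each $h_k$ decreases by an amount between $0$ and $\rho$. Hence $J$ and $J'$ still satisfy their defining inequalities, and no index above $J$ can start to satisfy the first. The definition of $\rho$ keeps $h_k\ge-\tau_k$ for $J<k<J'$. For $k\le J$ we still have $h_k\ge h_J\ge0$. ∎

For $Y\sim\mathrm{Bin}(v+d,1-R)$ and $0<u<1$, define
$$p(v,d,r)=P(Y\ge v\mid Y\ge v-r),\qquad \xi_I(u)=\max\{0\le v\le T_I:\ p(v,D_I,\rho)>u\}.$$
Binomial laws have a monotone likelihood ratio in the number of trials, so $p$ is nondecreasing in $d$.

**Lemma 2.** *Fix a configuration, the auxiliary variables, a set $I$ and a level $u$. Conditionally on any value of $(J,J')$, the probability that $V_I>\xi_I(u)$ is at most $u$.*

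*Proof.* Let $n=|N\cap I|$. Generate the labels on $N\cap I$ by ordering this set uniformly at random, drawing an independent $Y\sim\mathrm{Bin}(n,1-R)$, and making the first $Y$ elements target wins. Then $V_I=Y$.

Condition on the ordering and on all other labels. The values of $Y$ that give the specified window form maximal runs of consecutive integers. Condition further on $Y$ lying in one such run $[a,b]$.

If $Y=y$, Lemma 1 gives $(y-\rho)\vee0\ge a$. With $G(y)=P(Y\ge y)$, and using $D_I\ge n-y$,
$$p(y,D_I,\rho)\ge\frac{G(y)}{G(y-\rho)}\ge\frac{G(y)}{G(a)}\ge\frac{G(y)-G(b+1)}{G(a)-G(b+1)} .$$
The right side is the upper-tail p-value of $Y$ given $a\le Y\le b$. The event $V_I>\xi_I(u)$ forces the left side to be at most $u$, so it has conditional probability at most $u$. ∎

Fix $0<\eta\le\gamma/2$, and put
$$\gamma'=\gamma-\eta,\qquad \ell=J'-J,\qquad \varepsilon=\ell/J\le1.$$
For $J\le k<J'$, the binary expansion of $k-J$ splits $(J,k]$ into intervals of the form $(J+(i-1)2^s,J+i2^s]$ with distinct lengths. Call this family $\mathcal D_k$, and set
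$$\tilde V_k=\xi_{[J]}\big(\gamma'(1-\varepsilon/2)\big)+\sum_{I\in\mathcal D_k}\xi_I\Big(\frac{\gamma'\varepsilon|I|^2}{4\ell^2}\Big).\tag{2}$$
The *localized band* $\bar V_k$ is the uniform band at level $\eta$, replaced by its minimum with $\tilde V_k$ when $K\ge1$ and $J\le k<J'$.

**Theorem 1.** *The localized band is valid for every $m$. In particular, $\bar V_K/(T_K\vee1)$ is a $1-\gamma$ upper prediction bound on the FDP of the reported list.*

*Proof.* Given the window, at most $\ell/2^s$ intervals of length $2^s\le\ell$ occur in (2) as $k$ varies. Their levels sum to at most
$$\frac{\gamma'\varepsilon}{4}\sum_{2^s\le\ell}\frac{2^s}{\ell}\le\frac{\gamma'\varepsilon}{2}.$$
By Lemma 2, all the bounds in (2) hold together with probability at least $1-\gamma'$. The uniform band fails with probability at most $\eta$. ∎

## 3 The margin at the cutoff

Write $\bar Z$ for the margin of $\bar V_K$. Constants $C,c>0$ may change from line to line. In this section they depend only on $\alpha,B,\gamma$.

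**Lemma 3.** *With $\Lambda=\log(e/u)$,*
$$\xi_I(u)\le BD_I+2\sqrt{(1+B)|I|\Lambda}+\frac{2|I|\Lambda}{\rho+1}.$$

*Proof.* Let $v=\xi_I(u)$ and $d=D_I$, and suppose that $w=v-Bd>0$. Let $f$ and $G$ be the mass function and upper tail of $\mathrm{Bin}(v+d,1-R)$. The ratio $f(y)/f(y-1)$ decreases in $y$, so $G(y)/G(y-1)\le f(y)/f(y-1)$. With $t=\rho\wedge\lfloor Rw/2\rfloor$,
$$u<p(v,d,\rho)\le\prod_{i=1}^t\frac{B(d+i)}{v-i+1}\le\Big(1-\frac{w}{2v}\Big)^t\le e^{-tw/(2|I|)}.$$
Since $w\le|I|$, we get $(t+1)w\le2|I|\Lambda$. Finally, $t+1\ge(\rho+1)\wedge(Rw/2)$. ∎

**Corollary 4.** *Let $A=1+\sqrt K/(\rho+1)$. At $k=K$, the first term of (2) is at most $BD_J+CA\sqrt K$. The sum in (2) is at most*
$$B(D_K-D_J)+CA\sqrt{\varepsilon K}\log(e/\varepsilon).$$
*Hence $\bar Z\le CA$ on $\{0<K<m\}$.*

*Proof.* By Lemma 3, an interval $I\in\mathcal D_K$ contributes at most
$$BD_I+CA\sqrt{|I|}\,\{\log(e/\varepsilon)+\log(\ell/|I|)\}.$$
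Sum over the distinct dyadic lengths $|I|\le\ell\le\varepsilon K$. Apply Lemma 3 to $[J]$ as well, and use (1). ∎

**Lemma 5.** *Fix labels with $K\ge1$, and let $t>0$ and $0<\delta\le1$. Outside an event of probability at most $Ct(\delta+1/K)$, the following holds. If $[J,J')$ lies within $\delta K$ of $K$, then either $\rho+1>t\sqrt K$, or $J$ is a grid point and $\rho=h_J$.*

*Proof.* For a non-grid index $k\ge K/2$, the probability that $\big||h_k|-\tau_k\big|\le t\sqrt K$ is at most $Ct/K$. Take a union bound over $|k-K|\le\delta K$. Each term in the definition of $\rho$ is at least the corresponding $\big||h_k|-\tau_k\big|$, and only $J$ can be a grid point. ∎

Validity needs no assumption on the false nulls. Accuracy does, because their decoy wins inflate the decoy estimate.

**Definition 2.** A model is *clean* if all false nulls are target wins. An *independent model* is a clean model in which the hypotheses are true nulls independently, with probabilities $q_i/R$. Its labels are independent, with $P(L_i=-1)=q_i\le R$.

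Any independent labels with $P(L_i=-1)\le R$ have the law of an independent model. Since $\bar Z$ depends on the data only through the labels, the margin bound of Theorem 2 also covers such labels when false nulls can lose.

### 3.1 When the cutoff concentrates

Theorems 2, 4 and 5 concern sequences of models in which $K\to\infty$ in probability and $P(K<m)\to1$. We say that $K$ *concentrates* if $K/k_m\to1$ in probability, where $k_m$ is a median of $K$. No rate is required.

**Theorem 2.** *Let $\eta\to0$. If the models are clean and $K$ concentrates, then $\bar Z\le z+o_P(1)$ and $Z\Rightarrow N(0,1)$. Consequently $P(V_K>\bar V_K)\to\gamma$.*

*Proof.* Conditioning on the configuration reduces the claim to sequences of fixed clean configurations with $K/k_m\to1$. Let $n_k=|N\cap[k]|$. By (1), $D_{k_m}/k_m\to\kappa$ in probability, so $n_{k_m}\sim(1+B)\kappa k_m$. Now $V_k-BD_k$ is a sum of $n_k$ iid centered variables of variance $B$. The central limit theorem and Kolmogorov's inequality give $Z\Rightarrow N(0,1)$.

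Fix a small $\delta>0$, and let $k^\pm=\lfloor(1\pm\delta)k_m\rfloor$. The variable $D=D_{k^-}$ is asymptotically normal with variance of order $k_m$, and $H=h_{k^-}+D$ is independent of it. For every fixed $t$,
$$P(H\le ED+t\sqrt{k_m})\,P(D>ED+t\sqrt{k_m})\le P(h_{k^-}<0)\to0 .$$
Hence $h_{k^-}/\sqrt{k_m}\to\infty$ in probability. In the same way, $h_{k^+}/\sqrt{k_m}\to-\infty$ along those $m$ with $k^+\le m$.

Given the labels and the grid, each of the roughly $\delta k_m$ indices in $[(1-2\delta)k_m,k^-]$ independently satisfies $h_k\ge\tau_k$ with probability at least $1\wedge(h_{k^-}/k_m^{3/2})$. So $J\ge(1-2\delta)k_m$ with probability tending to one. Similarly $J'\le(1+2\delta)k_m+1$, which is automatic if $m\le(1+2\delta)k_m$. As $\delta$ is arbitrary, $J/k_m\to1$ and $\varepsilon\to0$ in probability.

A grid point lies within $\delta k_m$ of $k_m$ with probability $O(\delta+1/k_m)$. Thus $P(J\text{ is a grid point})\to0$, and Lemma 5 gives $\rho/\sqrt K\to\infty$. By Corollary 4, the sum in (2) is at most $B(D_K-D_J)+o_P(\sigma)$.

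Let $v$ be the first term of (2). Holding the data fixed, let $Y\sim\mathrm{Bin}(v+D_J,1-R)$. Then
$$v-EY=R(v-BD_J)\le CA\sqrt K,$$
so $P(Y\ge v-\rho)\to1$ by Chebyshev's inequality. The definition of $v$ now gives
$$P(U_{D_J+1}\ge v)=P(Y\ge v)\ge\gamma-o_P(1).$$
Since $U_d$ is asymptotically $N(Bd,B(1+B)d)$, we obtain $v\le BD_J+(z+o_P(1))\sigma$. This proves the bound on $\bar Z$. The last assertion follows from it, the limit law of $Z$ and Theorem 1. ∎

### 3.2 Without concentration

Every valid bound has margin at least $Z$ with probability at least $1-\gamma$. The next theorem shows that LB needs no more than the order of $1+Z^+$, in any clean model.

**Theorem 3.** *For every $\omega>0$ there is $C_\omega$, depending only on $\omega,\alpha,B,\gamma$, such that for all $m$ and all clean models,*
$$P\big(0<K<m,\ \bar Z>C_\omega(1+Z^+)\big)\le\omega .$$
*The same holds with $A$ in place of $\bar Z$.*

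*Proof.* Fix the configuration and the grid. Let block $j$ be $[g_j,g_{j+1})\cap[m]$, let $M_j$ be the maximum of $S$ on it, and put $\pi_j=P(M_j\ge0)$. If $K$ lies in block $j$, then $h_{g_j}=M_j$. Define
$$E_j=\{K<m,\ K\text{ in block }j,\ M_j+1\le s\sqrt K/(1+Z^+)\}.$$
By Corollary 4 and Lemma 5 with $\delta=1$, it suffices to show that $\sum_jP(E_j)\le\omega$ for some $s>0$ that does not depend on $m$, the configuration or the grid.

The event $E_j$ forces $K\ge s^{-2}$. If $n_{g_j}<\kappa g_j/2$, then $M_j\ge\kappa g_j/2-2$, so $E_j$ is empty for small $s$. Let $j_0$ be the least index with $P(K<g_{j_0+1})>\omega/2$. The blocks before $j_0$ contribute at most $\omega/2$. It remains to treat
$$\mathcal J=\{j\ge j_0:\ n_{g_j}\ge\kappa g_j/2,\ \pi_j>0\}.$$

*The $\pi_j$ have a bounded sum.* Let $i<j$ lie in $\mathcal J$. The indicator of $\{M_j\ge0\}$ is symmetric in the first $n=n_{g_j}$ null labels. The indicator of $\{M_i\ge0\}$ depends only on the first $n'=n_{g_{i+1}}\le n$ of them.

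Take $\lfloor n/n'\rfloor$ disjoint groups of $n'$ labels among the first $n$. The centered conditional expectations of the first indicator, given each group, are orthogonal and have equal variance. By Bessel's inequality this variance is at most $\pi_j/\lfloor n/n'\rfloor$ (compare [4]). The covariance of the two indicators is therefore at most $C2^{-(j-i)/2}\sqrt{\pi_i\pi_j}$.

Let $\Sigma$ count the $j\in\mathcal J\setminus\{j_0\}$ with $M_j\ge0$. The covariance bound gives $\operatorname{Var}\Sigma\le C\,E\Sigma$, while $P(\Sigma=0)>\omega/2$. By Chebyshev's inequality,
$$\sum_{j\in\mathcal J}\pi_j\le C/\omega.\tag{3}$$

*Stopping in an unlikely block makes $Z$ large.* We have $V_k-BD_k=w_k+(1+B)S_k$ for deterministic numbers $w_k$. Let $w$ be the minimum of $w_k^+$ on block $j$. Hoeffding's maximal inequality gives $\pi_j\le\exp(-cw^2/g_j)$. On $E_j$ we have $V_K-BD_K=w_K$ by (1), so
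$$1+Z^+\ge ca_j,\qquad a_j=\sqrt{\log(e/\pi_j)}.$$
Thus $E_j$ confines $M_j$ to at most $Cs\sqrt n/a_j$ nonnegative integers, where $n=n_{g_j}$.

*These values are unlikely.* Let $Y=V_{g_j}\sim\mathrm{Bin}(n,1-R)$, which is independent of $M_j-Y$. For $x\ge1$ and $y\le EY+x\sqrt n$,
$$P(Y=y)\le Cxn^{-1/2}P(Y\ge y).$$
This is trivial unless $x/\sqrt n$ is small. In that case it holds because the next $\lfloor\sqrt n/x\rfloor$ ratios of successive binomial probabilities are all at least $1-Cx/\sqrt n$.

Condition on $M_j-Y$ and take $x=a_j/\sqrt s$. Together with Hoeffding's inequality, this yields
$$P(E_j)\le\frac{Cs\sqrt n}{a_j}\cdot\frac{x}{\sqrt n}\,\pi_j+e^{-2x^2}\le C\sqrt s\,\pi_j .$$
By (3), a small enough $s$ completes the proof. ∎

For example, suppose only that $\log(K/k_m)$ is tight. Kolmogorov's inequality then gives $Z=O_P(1)$ on $\{K<m\}$, so the margin is bounded above in probability there.

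## 4 Lower bounds

In Sections 4.1 and 4.2 the models are independent, with $q_i\le q^*<R$ for a fixed $q^*$. The competing bounds are arbitrary, and may be tailored to the models. Constants may now depend on the sequence of models.

Given the labels, a target win at $i$ is a true null with probability
$$r_i=Bq_i/(1-q_i),$$
independently over $i$. These probabilities are bounded away from one.

We will perturb $q_i$ to $q_i'$ so that
$$\max_i|q_i'/q_i-1|\to0,\qquad \sum_i(q_i'-q_i)^2/q_i=O(1),\tag{4}$$
leaving any zero $q_i$ unchanged. Both likelihood ratios then have bounded second moments, so the two models are mutually contiguous.

### 4.1 No valid bound is more accurate

**Theorem 4.** *If $K$ concentrates, then every valid bound $\hat V$ satisfies*
$$\limsup_m P(\hat V<V_K+t\sigma)\le\Phi(t-z)\qquad\text{for all }t\ge0 .$$
*For LB with $\eta\to0$, the probability converges to $\Phi(t-z)$.*

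*Proof.* The claim for LB follows from the inequality and Theorem 2. The case $t=0$ of the inequality is validity, so let $t>0$. With $k=k_m$ and sums over $i\le k$, put
$$\sigma_0^2=B(1+B)\sum q_i,\qquad a=\sum r_i,\qquad s^2=B\sum q_i(1-r_i).$$
All three are of order $k$, and $Ba+s^2=\sigma_0^2$. Let $Q$ be the model in which $q_i$ is multiplied by $1+\theta$ for $i\le k$, where $\theta=Bt/\sigma_0$. It satisfies (4). Under both models $K/k\to1$, so
$$\sigma/\sigma_0\to1,\qquad V_K=V_k+B(D_K-D_k)+o_P(\sigma_0).$$

Let $\nu(L)=\sum r_i1\{L_i=1\}$. By the Berry–Esseen theorem, the conditional distribution function of $V_k$ given the labels is uniformly within $o_P(1)$ of that of

- $N(\nu(L),s^2)$ under $P$;
- $N(\nu(L)+\theta a,s^2)$ under $Q$.

Consider two laws for a pair $(L,X)$. Under $\tilde P$, the labels follow $P$ and $X\mid L\sim N(\nu(L)+t\sigma_0,s^2)$. Under $\tilde Q$, they follow $Q$ and $X\mid L\sim N(\nu(L)+\theta a,s^2)$. The event $\{\hat V-B(D_K-D_k)<X\}$ has $\tilde Q$-probability at most $\gamma+o(1)$, by validity. Its $\tilde P$-probability is $P(\hat V<V_K+t\sigma)+o(1)$.

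The log likelihood ratio is a sum of independent terms from the labels and from $X-\nu(L)$. By Taylor expansion and the central limit theorem, it converges under $\tilde Q$ to $N(-t^2/2,t^2)$, because
$$\frac{\theta^2a}{B}+\frac{(t\sigma_0-\theta a)^2}{s^2}=\frac{t^2(Ba+s^2)}{\sigma_0^2}=t^2 .$$
The Neyman–Pearson lemma bounds the $\tilde P$-probability by $\Phi(t-z)+o(1)$. ∎

### 4.2 Concentration is necessary

Call $y_k=-ES_k/\sqrt k$ the *depth* of the index $k$.

**Lemma 6.** *On $\{0<K<m\}$ we have $y_K\le O_P(1+Z^+)$, uniformly in $m$ and in the independent model.*

*Proof.* Let $\chi_i=1\{L_i=-1\}$. By (1), $\sqrt K\,y_K=\sum_{i\le K}(q_i-\chi_i)$. Draw a set $\mathcal I$ that contains each $i$ independently with probability $1-q_i$. Given the labels, the variables
$$1\{i\in\mathcal I\}\,\big(1\{i\in N,L_i=1\}-B\chi_i\big)$$
are independent and bounded, with means $B(q_i-\chi_i)$. Hence
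$$B\sqrt K\,y_K=V_{[K]\cap\mathcal I}-BD_{[K]\cap\mathcal I}+O_P(\sqrt K).$$
Condition on $\mathcal I$. Apply Lemmas 2 and 3 to the sets in (2) intersected with $\mathcal I$, with $\gamma'$ replaced by an arbitrarily small constant. As in Corollary 4, the right side is at most $O_P(A\sqrt K)$. Theorem 3 bounds $A$. ∎

**Theorem 5.** *There is a valid bound with margin at most $z+o_P(1)$ if and only if $K$ concentrates.*

*Proof.* Sufficiency is Theorem 2. Suppose that such a bound exists but $K$ does not concentrate. We pass to subsequences freely. There are $b>0$ and $k_0\to\infty$ with
$$P(K\le k_0)\ge b,\qquad P(K\ge(1+b)k_0)\ge b .$$

Put $\mu_k=\sum_{i\le k}q_i$, so that $\mu_k=\kappa k+y_k\sqrt k+O(1)$. A *tilt* is a sequence of piecewise linear functions $\psi$ on $[0,\infty)$ with
$$\psi(0)=0,\qquad \sup|\psi'|\to0,\qquad \int\psi'^2=O(1).$$
Let $P^\psi$ be the model with $q_i'=q_i-\psi(\mu_i)+\psi(\mu_{i-1})$. It adds $\psi(\mu_k)$ to $ES_k$, and it satisfies (4) by the Cauchy–Schwarz inequality. By contiguity, the margin is still at most $z+o_P(1)$ under $P^\psi$. Validity then gives
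$$\limsup P^\psi(Z>z+\zeta)\le\gamma\qquad\text{for every tilt and every }\zeta>0.\tag{5}$$
We construct a tilt that violates (5).

*Step 1: lowering the later indices.* Suppose that $k_*\to\infty$ and that $P(K\le k_*)$ is bounded away from zero. Chebyshev's inequality gives $y_k\ge-C$ for all $k>k_*$.

For fixed $y$, the indices $k>k_*$ of depth below $y$ meet only boundedly many ranges $[2^j,2^{j+1})$. Otherwise we could pick any fixed number of them with successive ratios tending to infinity. By the central limit theorem, the corresponding $S_k$ would be asymptotically independent. Each would be nonnegative with probability bounded below by a constant that does not depend on how many we pick. This would force $P(K\le k_*)\to0$.

For each of these ranges, take a downward tent on $[0,2^{j+2}]$ whose height is a large constant times $2^{j/2}$. Their sum is a tilt $\psi_0\le0$ with $|\psi_0(v)|=O(\sqrt v)$, under which every $k>k_*$ has depth at least $y$.

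*Step 2: an index of bounded depth.* Apply Step 1 with $k_*=k_0$. By (5) and Lemma 6, if $y$ is large enough, then under $P^{\psi_0}$ the cutoff has depth below $y$ with probability at least $(1-\gamma)/2$. Let $k_1\le k_0$ be the last index whose depth under $P^{\psi_0}$ is below $y$.

By contiguity, $P(K\le k_1)$ is bounded away from zero, so $k_1\to\infty$. The original depth $y_{k_1}$ is bounded above because $\psi_0\le0$. It is bounded below by the Chebyshev bound at $k_1+1$. In particular $\mu_{k_1}\sim\kappa k_1$.

*Step 3: the contradiction.* Start again from $P$, and apply Step 1 with $k_*=k_1$ and a new, large $y$. For an index $k_i$ and a small $\delta>0$, write
$$W_i=\{k:|\mu_k/\mu_{k_i}-1|\le\delta\},\qquad Z_i=\frac{V_{k_i}-BD_{k_i}}{\sqrt{B(1+B)\mu_{k_i}}}.$$
Add an upward tent on $[(1-\delta)\mu_{k_1},(1+\delta)\mu_{k_1}]$ that makes $ES_{k_1}=y\sqrt{k_1}$. Its height is $O(\sqrt{k_1})$, so we still have a tilt.

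Fix $0<\zeta<1$. Call an event *negligible* if its limiting probability under the final tilt can be made arbitrarily small by taking $y$ large and $\delta$ small. In both cases below, the following hold up to negligible events.

- $K\ge k_1$, by Chebyshev's inequality.
- If $K$ lies in a window $W_i$ that carries an upward tent, then $|Z-Z_i|\le\zeta$, by Kolmogorov's inequality.
- Otherwise $K$ has depth at least $y-o(1)$, so $Z>z+1$ by Lemma 6.

*Case 1: some $k_2\ge(1+b)k_0$ has bounded depth under $P$.* Add an upward tent on $[(1-\delta)\mu_{k_2},(1+\delta)\mu_{k_2}]$ that makes $\max_{k\in W_2}ES_k=0$. Its height is $O(\sqrt{k_2})$. Let $X$ be the standardized value of $S_{k_2}$. By Kolmogorov's inequality, the events $\{\max_{W_2}S_k\ge0\}$ and $\{X>0\}$ differ negligibly. So, up to a negligible term, $P^\psi(Z>z+\zeta)$ is at least
$$P^\psi(X>0,\ Z_2>z+2\zeta)+P^\psi(X\le0,\ Z_1>z+2\zeta).\tag{6}$$
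Each pair $(X,Z_i)$ is asymptotically standard bivariate normal. Direct calculation gives
$$\operatorname{corr}(X,Z_i)^2\sim\frac{B\mu_{k_i}}{(1+B)\operatorname{Var}S_{k_2}},$$
with positive correlations. Their limits do not depend on the tilt, and satisfy $\varrho_1<\varrho_2$ because $k_2\ge(1+b)k_1$.

Let $F(\varrho)$ be the probability that a standard normal pair with correlation $\varrho$ lies in $(0,\infty)\times(z,\infty)$. Its derivative is the bivariate density at $(0,z)$, so $F$ is strictly increasing. As $\zeta\to0$, the limit of (6) tends to $\gamma+F(\varrho_2)-F(\varrho_1)>\gamma$. This contradicts (5).

*Case 2: $\min_{k\ge(1+b)k_0}y_k\to\infty$.* Kolmogorov's inequality gives $P((1+b)k_0\le K\le tk_0)\to0$ for every fixed $t$. So there is $k_2$ with $k_2/k_0\to\infty$ and $P(K\ge k_2)\ge b/2$. The tilt built so far vanishes beyond $O(k_0)$. Add the ramp
$$v\mapsto(k_0k_2)^{1/4}\min(v/\mu_{k_2},1),$$
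which is a tilt and changes every depth by $o(1)$.

Couple labels from $P$ and $P^\psi$, independently on $[k_1]$ and through common uniform variables afterwards. The tilted $S_k$ minus the original $S_k$ is the same for all $k\ge k_2$. It has mean $(k_0k_2)^{1/4}$ and variance $O(k_0+(k_0k_2)^{1/4})$, so it is positive with probability tending to one.

The event $\{K\ge k_2\}$ in the original sample is independent of the tilted $Z_1$. By the preceding paragraph, it puts the tilted cutoff outside $W_1$, except with vanishing probability. Up to a negligible term, $P^\psi(Z>z+\zeta)$ is therefore at least
$$P^\psi(Z_1>z+2\zeta)+\tfrac b2\,P^\psi(Z_1\le z+2\zeta).$$
For small $\zeta$ its limit exceeds $\gamma$, again contradicting (5). ∎

### 4.3 The worst case

It is natural to ask whether Theorem 3 can be strengthened to $\bar Z\le Z+O_P(1)$. No valid bound has this property.

**Theorem 6.** *There is $c>0$, depending only on $\alpha,B,\gamma$, such that for all large $m$ and every valid bound $\hat V$, some clean configuration satisfies*
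$$P\big(0<K<m,\ \hat V-V_K\ge c\,\sigma\sqrt{\log\log m}\big)\ge c .$$

*Proof.* It suffices to find a clean model with this property. Fix $q\in(\kappa,R)$ and a small $c_0>0$. Put
$$x=c_0\sqrt{\log\log m},\qquad \ell_j=\lceil\sqrt m(\log m)^j\rceil\quad(1\le j\le\sqrt{\log m}).$$
Stage $j$ begins with a *stretch* of $\ell_j$ hypotheses from an independent model. Their common decoy probability is either $q$ (type high) or $q-x/(2\sqrt{\ell_j})$ (type low). The stretch is followed by a run of false nulls ending at an index $e_j$ with
$$\kappa e_j=q\sum_{i\le j}\ell_i-x\sqrt{\ell_j}+O(1).$$
This is possible because $q>\kappa$. The stages occupy $m^{1/2+o(1)}$ positions, and the rest form a final stretch with decoy probability $q$. The types are independent, with prior probabilities to be chosen.

Let $X_j=(q\ell_j-\#\{\text{decoy wins in stretch }j\})/\sqrt{\ell_j}$. Whatever the priors, the following hold with probability tending to one.

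1. All $|X_j|\le\log\log m$, and hence $S_{e_j}=\sqrt{\ell_j}\,(X_j-x+o(1/x))$.
2. Over any $n$ consecutive steps of a stretch, $S$ increases by at most $\log^2m-cn$.
3. Some $X_j\ge x+1/x$.

The first two follow from Hoeffding's inequality and a union bound. The third holds because each stage independently has probability at least $e^{-Cx^2}\ge(\log m)^{-1/4}$, by the de Moivre–Laplace theorem.

Let $j^*$ be the last stage with $X_j\ge x+1/x$. Beyond that level, successive point probabilities of $X_j$ have ratio at most $1-cx/\sqrt{\ell_j}$ under either type. By independence of the stages, $P(X_{j^*}>x+t/x)\le Ce^{-ct}$.

Let $\hat\jmath$ be the last stage whose stretch ends at or before $K$. By 1 and 3, $\hat\jmath\ge j^*$. By 2, $S_{e_{\hat\jmath}}\ge-\log^2m$ and $K\le2e_{\hat\jmath}$. Hence $x-1/x\le X_{\hat\jmath}\le X_{j^*}$.

Choose $\omega>0$ with $(1-\omega)^2>\gamma$. For a large constant $t$, the event
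$$\mathcal G=\{\hat\jmath\text{ exists},\ K\le2e_{\hat\jmath},\ |X_{\hat\jmath}-x|\le t/x\}$$
has probability at least $1-\omega$. It is determined by the labels, and on it $K\asymp\ell_{\hat\jmath}$ and $0<K<m$.

The log posterior odds of the type of stage $j$ are affine in $X_j$, with slope $O(x)$. Choose each prior so that the odds of low at $X_j=x$ equal a small constant. Then, on $\mathcal G$, the posterior probability that stage $\hat\jmath$ is low lies in $[c',\omega]$ for a constant $c'>0$.

Condition on the labels, the auxiliary randomness and the types of the other stages. Given also the type of stage $\hat\jmath$, the count $V_K$ has variance at most $K$. Its mean under high exceeds its mean under low by an amount of order $x\sqrt K$. Let $\nu$ be the midpoint of the two means. On $\mathcal G$, Chebyshev's inequality shows that

- $V_K>\nu$ with conditional probability at least $1-\omega-o(1)$;
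- $V_K\le\nu-cx\sqrt K$ with conditional probability at least $c'-o(1)$.

The first statement and validity give $P(\mathcal G,\ \hat V\le\nu)\le\gamma/(1-\omega)+o(1)$. So $P(\mathcal G,\ \hat V>\nu)$ is bounded away from zero. The second statement and (1) finish the proof. ∎

## 5 Comparison with the uniform band

**Lemma 7.** *Let $n=d_{\max}$ and $a=\sqrt{2\log\log n}$. For fixed $\gamma$, uniformly in $\sqrt{\log n}\le d\le n$,*
$$\beta_d(\gamma)=Bd+(a+o(1))\sqrt{B(1+B)d}.$$

*Proof.* The variable $U_d$ is a sum of $d$ iid geometric variables. Let $\hat U_d$ be its standardization. The Darling–Erdős theorem [3], for iid summands with a finite third moment, implies that $\max_{d\le n}\hat U_d-a\to0$ in probability. Applying it also with $\sqrt{\log n}$ in place of $n$ shows that the maximum is attained at some $d\ge\sqrt{\log n}$, with probability tending to one.

Cramér's theorem [8, Section XVI.7] gives $P(\hat U_d>x)\sim1-\Phi(x)$ uniformly for $0\le x=o(d^{1/6})$. Fix $t$ and put $u=1-\Phi(a+t)$. For $d\ge\sqrt{\log n}$, the $1-u$ quantile of $\hat U_d$ is then $a+t+o(1)$. The smaller $d$ add at most $u\sqrt{\log n}=o(1)$ to the probability of exceeding some quantile. That probability therefore tends to $0$ if $t>0$, and to $1$ if $t<0$. ∎

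The expansion does not depend on $\gamma$, so it also holds at a level $\eta$ that tends to zero slowly enough. Combining this with Theorem 2 gives the following.

**Corollary 8.** *There is a sequence $\eta\to0$, not depending on the model, with two properties.*

1. *For all labels and all $k$ with $D_k\ge\sqrt{\log m}$, LB exceeds the level-$\gamma$ uniform band by at most $o(\sqrt{D_k})$.*
2. *If the models are clean and $K$ concentrates at $k_m\ge\log m$, the margin of UB is $\sqrt{2\log\log m}+o_P(1)$, while that of LB is at most $z+o_P(1)$.*

*Remark 2.* Interpolation [10] replaces a band by $\min_{0\le i\le k}(\hat V_i+T_k-T_i)$, with $\hat V_0=0$, and applies to both bands. In the models of Section 4.1 it does not change the second comparison. By Hoeffding's inequality, with probability tending to one,
$$T_K-T_i-B(D_K-D_i)\ge c(K-i)-\log^2k_m\qquad\text{for all }i\le K.$$
So only $i\ge K-K^{2/3}$ can attain the minimum, and there Lemma 7 gives the same margin.

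*Remark 3.* Some loss against UB cannot be avoided. Let $\gamma_0\le\gamma$ be its exact crossing probability, and take a label sequence with at least $d_{\max}+\beta_{d_{\max}}(\gamma)$ decoy wins. Declare every decoy win a true null. Going down the list, declare a target win a true null whenever UB allows it, and treat the others as false nulls.

In this clean configuration UB fails with probability exactly $\gamma_0$. On the given sequence, $V_k$ equals the interpolated UB for every $k$. A band that is never larger than the interpolated UB, and is smaller on this sequence, therefore fails with probability above $\gamma_0$.

## 6 Discussion

For independent labels with decoy probabilities bounded below $R$, Theorems 2, 4 and 5 determine when the data-dependent cutoff carries no asymptotic cost: exactly when the number of discoveries concentrates. One band attains the optimum in all these cases. The same band adapts to the realized error in every clean model, and is valid in every configuration.

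Given the ordering and the uniform band, the window is found in linear time. Evaluating (2) throughout the window takes $O(m\log m)$ binomial tail ratios.

The results have limits. Validity is finite-sample, but the comparison with UB is asymptotic. We have not run simulations, and UB may well be tighter for lists of moderate length. The band is also randomized. By Markov's inequality, its pointwise $1-\delta$ quantile over the auxiliary variables, computed at level $\gamma(1-\delta)$, is a valid deterministic band. Finally, we have not determined the optimal margin when $q_i$ approaches $R$, where the labels reveal more about which hypotheses are null.

## References

1. I. Andrews, T. Kitagawa and A. McCloskey. Inference on winners. *Quart. J. Econ.* 139, 2024.
2. R. F. Barber and E. J. Candès. Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43, 2015.
3. D. A. Darling and P. Erdős. A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* 23, 1956.
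4. A. Dembo, A. Kagan and L. A. Shepp. Remarks on the maximum correlation coefficient. *Bernoulli* 7, 2001.
5. C. Dwork and J. Lei. Differential privacy and robust statistics. *STOC*, 2009.
6. A. Ebadi, D. Luo, J. Freestone, W. S. Noble and U. Keich. Bounding the FDP in competition-based control of the FDR. arXiv:2302.11837, 2023.
7. J. E. Elias and S. P. Gygi. Target-decoy search strategy for increased confidence in large-scale protein identifications by mass spectrometry. *Nat. Methods* 4, 2007.
8. W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
9. W. Fithian, D. Sun and J. Taylor. Optimal inference after model selection. arXiv:1410.2597, 2014.
10. J. J. Goeman, J. Hemerik and A. Solari. Only closed testing procedures are admissible for controlling false discovery proportions. *Ann. Statist.* 49, 2021.
11. L. Janson and W. Su. Familywise error rate control via knockoffs. *Electron. J. Stat.* 10, 2016.
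12. E. Katsevich and A. Ramdas. Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. *Ann. Statist.* 48, 2020.
13. J. D. Lee, D. L. Sun, Y. Sun and J. E. Taylor. Exact post-selection inference, with application to the lasso. *Ann. Statist.* 44, 2016.
14. L. Lei and W. Fithian. Power of ordered hypothesis testing. *ICML*, 2016.
15. J. Li, M. H. Maathuis and J. J. Goeman. Simultaneous false discovery proportion bounds via knockoffs and closed testing. *J. R. Stat. Soc. B* 86, 2024.
16. D. Luo et al. Competition-based control of the false discovery proportion. *Biometrics* 79, 2023.
17. I. Meah, G. Blanchard and E. Roquain. False discovery proportion envelopes with $m$-consistency. *J. Mach. Learn. Res.*, 2024.
18. X. Tian and J. Taylor. Selective inference with a randomized response. *Ann. Statist.* 46, 2018.
19. T. Zrnic and W. Fithian. Locally simultaneous inference. *Ann. Statist.* 52, 2024.
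20. T. Zrnic and W. Fithian. A flexible defense against the winner's curse. arXiv:2411.18569, 2024.
21. T. Zrnic and M. I. Jordan. Post-selection inference via algorithmic stability. *Ann. Statist.* 51, 2023.
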